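\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ww}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
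\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Barriers and time sharing for the vanishing-noise limit \\ of entropy production in nondegenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of R.~Raqu\'epas's local large deviation principle for the entropy production of the diffusion
\[
	\mathrm{d} X_s = -\nabla V(X_s) \dd s + b(X_s) \dd s + \sqrt{2\epsilon} \dd W_s,
\]
when time is sent to infinity first and the noise to zero afterwards. The argument uses no spectral theory. Explicit sub- and supersolutions, built on one algebraic identity, control the exponential moments. H\"older's inequality and time reversal absorb the boundary terms. The lower bound comes from paths which share their time between two critical points of~$V$. The theorem is recovered in full, under slightly weaker assumptions.
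\end{abstract}

\tableofcontents

\section{Introduction}

Since the works of J.~Kurchan~\cite{K98} and of J.~Lebowitz and H.~Spohn~\cite{LS99}, the irreversibility of a diffusion
\begin{equation}\label{eq:sde}
	\mathrm{d} X_s = -\nabla V(X_s) \dd s + b(X_s) \dd s + \sqrt{2\epsilon} \dd W_s
\end{equation}
has commonly been measured by the work of the nonconservative force in units of the temperature, corrected by boundary terms:
\begin{equation}\label{eq:epf}
	\cS_t := \log g(X_0) - \log g(X_t) + S_t,
	\qquad
	S_t := \frac 1\epsilon \int_0^t \ip{b(X_s), \circ \dd X_s}.
\end{equation}
On~$\rr^N$, the boundary terms may be unbounded, and they can then alter the large deviations of~$\cS_t$~\cite{vZC03,JPS17}.

L.~Bertini and G.~Di Ges\`u studied such functionals when $\epsilon \to 0$ before $t \to \infty$~\cite{BDG15}. The opposite order was settled by R.~Raqu\'epas~\cite[Thm.\,6.5]{R24}. His theorem says, informally, that
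\[
	\pp\{t^{-1}\cS_t \approx \varsigma\} \asymp \exp(-t e_*(\varsigma))
\]
for $1 \ll \epsilon^{-1} \ll t$ and for $\varsigma$ in a suitable interval. Here, $e_*$ is the Legendre transform of $e = \max_j e_j$, and $e_j$ is computed from a matrix Riccati equation at the $j$-th critical point of~$V$.

The proof in~\cite{R24} first establishes a large deviation principle (\textsc{ldp}) at fixed noise. This takes generation and domain results in weighted $\mathrm{L}^p$ spaces, compactness, Perron--Frobenius theory, analytic perturbation theory and the G\"artner--Ellis theorem. It then finds the limit of the leading eigenvalue by semiclassical localisation and the Protter--Weinberger principle. Other spectral approaches to the problem at fixed noise have since been given by Z.~Wu, R.~Raqu\'epas, J.~Xin and Z.~Zhang for bounded~$b$~\cite{WRXZ24}, and by H.~Ge, who obtains a global \textsc{ldp} for the stationary entropy production~\cite{G26}. We know of no other proof of the vanishing-noise theorem.

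Our starting point is that this theorem does not need the \textsc{ldp} at fixed noise, which we do not reprove. Errors that vanish with~$\epsilon$ are harmless, so explicit approximate eigenfunctions can stand in for the true ones. Beyond calculus and elementary convexity, we use only It\^o's formula, Girsanov's theorem, the Markov property and the Lyapunov test for nonexplosion.

In Section~\ref{sec:setup}, we list the assumptions and prove three facts of stochastic calculus. Section~\ref{sec:lin} defines the functions~$e_j$. In Section~\ref{sec:large-t}, we turn sub- and supersolutions, or \emph{barriers}, into large-time estimates. Exponential supersolutions are a standard tool in this subject; see e.g.~\cite{RBT02}. We pair one for the tilt~$\alpha$ with one for the tilt~$1-\alpha$ in Schur's test~\cite{S11}, and this disposes of the boundary terms.

The \emph{main result}, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:small-e}. For the lower bound, we apply Cram\'er's tilting (see~\cite[\S2.2--2.3]{DZ}) near one critical point, and then concatenate two such pieces of path. Time sharing is the usual mechanism behind affine parts of rate functions; see e.g.~\cite{GR20}. Here, it realises on paths the description of~$e_*$ as a convex hull noted in~\cite[Rem.\,6.6]{R24}.

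The barriers are constructed in Section~\ref{sec:barriers}. That small-noise eigenvalues are governed by local linear problems is an old idea~\cite{K80,FS97,PR12}. Gaussian test functions built on the Riccati equation appear in~\cite[\S7]{R24}, as does the device, credited there to~\cite{BNV94}, of raising a positive function to a power close to~$1$. Our simplification is to modify the Gaussian in its exponent, on a neighbourhood which does not shrink with~$\epsilon$. The single identity~\eqref{eq:key} then gives both the subsolution and the supersolution.

\section{Setup, definitions and preliminary results}\label{sec:setup}

\subsection{Assumptions and first consequences}

Let $V : \rr^N \to \rr$ be of class~$C^2$, let $b : \rr^N \to \rr^N$ be of class~$C^1$ and globally Lipschitz, and set $c := -\nabla V + b$. We discard the case $b \equiv 0$, in which the theorem of~\cite{R24} is void. The labels below are those of~\cite{R24}.
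\begin{description}
	\item[Assumption (L0).] The function $\ip{\nabla V(x), H_0 x} - |x|^2$ is bounded below for some positive-definite matrix~$H_0$. So is $|\nabla V|^2 - a\|D^2V\|$ for every $a \in \rr$.
	\item[Assumption (RB).] We have $\ip{b,\nabla V} \leq k_b |\nabla V|^2$ and $|b|^2 \leq h_b|\nabla V|^2$, with constants $k_b < \frac 12$ and $h_b < \infty$.
	\item[Assumption (ND).] The potential~$V$ has finitely many critical points $x_1, \dotsc, x_m$, and its Hessian is invertible at each of them.
\end{description}
These are in force throughout. The paper~\cite{R24} also requires a Lyapunov condition~(L1), one more derivative of~$V$ and~$b$, and a second moment for the initial law. We need none of them.

Integrating the first part of~(L0) along the flow $\dot x = H_0 x$ shows that $V$ grows at least quadratically. It also follows from~(L0) and the boundedness of~$Db$ that
\begin{equation}\label{eq:growth}
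	|\nabla V| \to \infty
	\quad\text{and}\quad
	|\Delta V| + |\dv b| = o(|\nabla V|^2)
	\qquad\text{as } |x| \to \infty.
\end{equation}
Hence, by~(RB), $\epsilon \Delta V + \ip{c,\nabla V}$ is bounded above, and solutions of~\eqref{eq:sde} do not explode~\cite[Thm.\,3.5]{Kha}. We write $\pp_x$ and $\pp_\nu$ for their laws when $X_0 = x$ and when $X_0 \sim \nu$, and $\mu$ for the probability measure with density proportional to~$\Exp{-V/\epsilon}$.

For $\alpha \in \rr$ and $\theta \in (0,1)$, set
\[
	\Omega_{\alpha,\theta} := \theta(1-\theta)|\nabla V|^2 - (\alpha + \theta - 2\alpha\theta)\ip{b,\nabla V} + \alpha(1-\alpha)|b|^2.
\]
This expression is concave in each parameter, and $\Omega_{1-\alpha,1-\theta} = \Omega_{\alpha,\theta}$. We call $(\alpha,\theta)$ \emph{admissible} if $\Omega_{\alpha,\theta} \geq \kappa|\nabla V|^2$ for some $\kappa > 0$, and we let
\[
	\cA := \{\alpha \in \rr : (\alpha,\tfrac 12) \text{ is admissible}\}.
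\]
By~(RB), this is an open interval containing~$[0,1]$, the same as in~\cite{R24}. It is symmetric about~$\frac 12$, and it is bounded because $b \not\equiv 0$.

The initial law~$\lambda$ is absolutely continuous, and the function~$g$ in~\eqref{eq:epf} is continuous and strictly positive. Both may depend on~$\epsilon$. We write $p'$ for the exponent conjugate to~$p$.
\begin{description}
	\item[Assumption (IPu).] There is an open interval $I^0 \supset [0,1]$, with $\cl I^0 \subset \cA$, that has the following property. For each $\alpha \in \cl I^0$ and all small enough~$\epsilon$, one can find $p \in (1,\infty)$ such that $(\alpha,1/p)$ is admissible,
	\[
		g^{\alpha} \in \mathrm{L}^{p}(\mu)
		\qquad\text{and}\qquad
		\tfrac{\mathrm{d}\lambda}{\mathrm{d}\mu}\, g^{-\alpha} \in \mathrm{L}^{p'}(\mu).
	\]
\end{description}
This follows at once from the assumption of the same name in~\cite{R24}. Note that $p$ and the admissibility constant may depend on~$\epsilon$ in an arbitrary way. We mostly omit~$\epsilon$ from the notation. Constants denoted by~$C$ may depend on~$\epsilon$, but never on~$t$.

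\subsection{Tilting and time reversal}

We have $\mathrm{d} S_s = (\epsilon^{-1}\ip{b,c} + \dv b)(X_s) \dd s + \sqrt{2/\epsilon}\,\ip{b(X_s), \mathrm{d} W_s}$. By It\^o's formula, for $u$ of class~$C^2$, the drift of $\Exp{-\alpha S_s}u(X_s)$ is therefore $\Exp{-\alpha S_s}(\Lambda^\alpha u)(X_s)$, where
\[
	\Lambda^\alpha u := \epsilon\Delta u + \ip{c - 2\alpha b,\nabla u} + \big(\epsilon^{-1}\ip{\alpha b,\alpha b - c} - \alpha \dv b\big)u.
\]
For $u = \Exp{\Phi/\epsilon}$, this reads
\begin{equation}\label{eq:log}
	\frac{\Lambda^\alpha u}{u} = \frac 1\epsilon \ip{\xi,\xi + c} + \dv \xi,
	\qquad \xi := \nabla\Phi - \alpha b.
\end{equation}
Note that $\ip{\xi,\xi+c} = -\Omega_{\alpha,\theta}$ when $\xi = \theta\nabla V - \alpha b$.

\begin{lemma}\label{lem:comp}
	Let $O$ be an open ball or all of~$\rr^N$, let $\tau := \inf\{s \geq 0 : X_s \notin O\}$, let $a \in \rr$, and let $u \geq 0$ be of class~$C^2$ on~$\rr^N$. If $\Lambda^\alpha u \leq au$ on~$O$, then
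	\[
		\ee_x[\Exp{-\alpha S_t}u(X_t);\, \tau > t] \leq \Exp{at}u(x).
	\]
	If $O$ is a ball, $u$ vanishes outside~$O$ and $\Lambda^\alpha u \geq au$, then the reverse inequality holds.
\end{lemma}

\begin{proof}
	Stop the process $\Exp{-as-\alpha S_s}u(X_s)$ at time~$\tau$. In the first case, the result is a nonnegative local supermartingale, hence a supermartingale. In the second case, it is a local submartingale which vanishes on $\{\tau \leq s\}$. It is a true submartingale, because $u$ and the coefficients of~$\mathrm{d} S_s$ are bounded on~$O$.
\end{proof}

Let $\ww_x$ be the law of $x + \sqrt{2\epsilon}\,W$. Girsanov's theorem, written in Stratonovich form, gives on the time interval~$[0,t]$
\begin{equation}\label{eq:girsanov}
	\frac{\mathrm{d}\pp_x}{\mathrm{d}\ww_x} = \exp\bigg(\frac{V(X_0) - V(X_t)}{2\epsilon} + \frac{S_t}{2} - \int_0^t \Big(\frac{|c|^2}{4\epsilon} + \frac{\dv c}{2}\Big)(X_s) \dd s\bigg).
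\end{equation}
Indeed, the formula holds for paths that stay in any given ball, and neither process explodes. Let $\Theta_t$ denote the reversal $(X_s)_{s \leq t} \mapsto (X_{t-s})_{s \leq t}$.

\begin{lemma}\label{lem:rev}
	For every $\alpha \in \rr$ and every nonnegative measurable function~$F$ of the path on~$[0,t]$,
	\[
		\ee_\mu[\Exp{-\alpha S_t}\, F\circ\Theta_t] = \ee_\mu[\Exp{-(1-\alpha) S_t} F].
	\]
\end{lemma}

\begin{proof}
	The measure $\int \ww_x \dd x$ is invariant under~$\Theta_t$. By~\eqref{eq:girsanov}, the density of~$\pp_\mu$ with respect to it is $\Exp{S_t/2}$ times a $\Theta_t$-invariant function. Finally, $S_t \circ \Theta_t = -S_t$ almost everywhere, since $S_t$ is a limit of trapezoidal Riemann sums, and these change sign under reversal.
\end{proof}

\begin{lemma}\label{lem:transit}
	For every compact set~$\cK$ and every open ball~$O$, there exists $C$ such that
	\[
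		\inf_{x \in \cK} \pp_x\{X_1 \in O,\ |S_1| \leq C\} > 0.
	\]
\end{lemma}

\begin{proof}
	There is $\kappa > 0$ such that $\ww_x\{X_1 \in O\} \geq 2\kappa$ for all $x \in \cK$. At $t = 1$, both $S_t$ and the exponent in~\eqref{eq:girsanov} are bounded in $\ww_x$-probability, uniformly in $x \in \cK$. To see this, stop at the exit from a large ball and use It\^o's isometry. So, for $C$ large, the event that $X_1 \in O$ and that both variables lie in $[-C,C]$ has $\ww_x$-probability at least~$\kappa$. Its $\pp_x$-probability is at least $\kappa\Exp{-C}$.
\end{proof}

\section{The linearised problems}\label{sec:lin}

The following fact is classical~\cite{LaRo}. We include its short proof.

\begin{lemma}\label{lem:are}
	Let $B$ be a real matrix and $K$ a positive-definite matrix. The equation
	\begin{equation}\label{eq:are}
		Y^2 - \tfrac 12 (B^\T Y + YB) = K
	\end{equation}
	has exactly one positive-definite solution. It is the maximal symmetric solution, and it depends real-analytically on~$(B,K)$.
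\end{lemma}

\begin{proof}
	Let $Y > 0$ be a solution and set $M := Y - \frac 12 B$. Since $M^\T Y + YM = Y^2 + K > 0$, the eigenvalues of~$M$ have positive real parts. Thus the map $T \mapsto M^\T T + TM$ on symmetric matrices has the order-preserving inverse $T \mapsto \int_0^\infty \Exp{-sM^\T}T\Exp{-sM}\dd s$. This map is the derivative at~$Y$ of the left-hand side of~\eqref{eq:are}, so the analytic implicit function theorem applies. If $Y - T$ is another symmetric solution, then $M^\T T + TM = T^2$, and so $T \geq 0$. This gives maximality and uniqueness.

	For existence, replace $B$ with $sB$, $s \in [0,1]$. The set of~$s$ for which there is a positive-definite solution contains~$0$, and we have just seen that it is open. It is closed because an eigenvalue~$\nu$ of that solution, with unit eigenvector~$v$, satisfies $\nu^2 - s\nu\ip{v,Bv} = \ip{v,Kv}$, and thus stays in a compact subset of~$(0,\infty)$.
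\end{proof}

By~(RB), $b(x_j) = 0$. With $H_j := D^2V|_{x_j}$ and $J_j := Db|_{x_j}$, we therefore have
\[
	\Omega_{\alpha,1/2}(x_j + y) = \ip{y,K_j y} + o(|y|^2),
	\qquad
	K_j := \tfrac 14 H_j^2 - \tfrac 14(J_j^\T H_j + H_jJ_j) + \alpha(1-\alpha)J_j^\T J_j.
\]
For $\alpha \in \cA$, the matrix~$K_j$ dominates a positive multiple of~$H_j^2$, so it is positive definite by~(ND). Let $Y_j$ be the positive-definite solution of~\eqref{eq:are} with $B = (1-2\alpha)J_j$ and $K = K_j$. As in~\cite{R24}, set
\[
	e_j(\alpha) := -\tr Y_j + \tfrac 12 \tr H_j - \alpha \tr J_j,
	\qquad
	e(\alpha) := \max_{j} e_j(\alpha),
	\qquad
	e_*(\varsigma) := \sup_{\alpha \in \cA}\big(-\alpha\varsigma - e(\alpha)\big).
\]
Each $e_j$ is real-analytic on~$\cA$. If $x_j$ is a local minimum and $\alpha = 0$, then $Y_j = \frac 12 H_j$, so that $e_j(0) = 0$. For such~$j$, we write $\mm_j := -De_j(0)$. The least and the greatest of these numbers are denoted by $\mm_-$ and~$\mm_+$.

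\section{Estimates in the large-time limit}\label{sec:large-t}

Fix open balls $O_j$ centred at the points~$x_j$, with disjoint closures, and let $\tau_j$ be the exit time from~$O_j$. The next proposition is a statement in calculus, and we prove it in Section~\ref{sec:barriers}.

\begin{proposition}\label{prop:barriers}
	Let $\alpha \in \cA$ and $\delta > 0$. For all small enough~$\epsilon$, there exist the following functions of class~$C^2$ on~$\rr^N$:
	\begin{enumerate}
		\item[i.] for each~$j$, a function $u > 0$ such that $\Lambda^\alpha u \leq (e_j(\alpha) + \delta)u$ on~$O_j$;
		\item[ii.] for each~$j$, a function $u \geq 0$, positive at~$x_j$ and zero outside~$O_j$, such that $\Lambda^\alpha u \geq (e_j(\alpha) - \delta)u$;
		\item[iii.] for each~$\theta$ with $(\alpha,\theta)$ admissible, a function $u > 0$ such that $\Lambda^\alpha u \leq (e(\alpha) + \delta)u$ on~$\rr^N$ and $\log u - \theta V/\epsilon$ is bounded.
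	\end{enumerate}
	The threshold on~$\epsilon$ does not depend on~$\theta$.
\end{proposition}

\subsection{Paths confined near a critical point}

Set $Z_{j,t}(x,\alpha) := \ee_x[\Exp{-\alpha S_t};\, \tau_j > t]$. Apply Lemma~\ref{lem:comp} to the barriers in Parts~i and~ii. We find that, for $\alpha \in \cA$, $\delta > 0$ and $\epsilon$ small enough, there are a constant~$C$ and a ball $O_j' \subset O_j$ such that, for all $t \geq 0$,
\begin{align}
	Z_{j,t}(x,\alpha) &\leq C\Exp{t(e_j(\alpha) + \delta)} && \text{for all } x \in \rr^N, \label{eq:Z-up}\\
	Z_{j,t}(x,\alpha) &\geq C^{-1}\Exp{t(e_j(\alpha) - \delta)} && \text{for all } x \in O_j'. \label{eq:Z-low}
\end{align}

\begin{corollary}\label{cor:convex}
	The functions $e_j$ and~$e$ are convex and invariant under $\alpha \mapsto 1-\alpha$, and $e(0) = 0$.
\end{corollary}

\begin{proof}
	The function $\alpha \mapsto \limsup_{t\to\infty} t^{-1}\log \ee_\mu[\Exp{-\alpha S_t};\, \tau_j > t]$ is convex by H\"older's inequality, symmetric by Lemma~\ref{lem:rev}, and nonpositive at~$0$. By~\eqref{eq:Z-up} and~\eqref{eq:Z-low}, it converges to~$e_j$ as $\epsilon \to 0$. The three properties pass to~$e_j$, and then to~$e$. Finally, $e_j(0) = 0$ if $V$ attains its minimum at~$x_j$.
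\end{proof}

\begin{proposition}\label{prop:well}
	Let $\alpha \in \cA$, $\rho > 0$ and $\varsigma_j := -De_j(\alpha)$. For all small enough~$\epsilon$ and every compact set~$\cK$,
	\[
		\liminf_{t\to\infty} \frac 1t \log \inf_{x \in \cK} \pp_x\big\{X_t \in O_j,\ |S_t - t\varsigma_j| \leq 2\rho t\big\} \geq \alpha\varsigma_j + e_j(\alpha) - (1+|\alpha|)\rho.
	\]
\end{proposition}

\begin{proof}
	Since $e_j$ is differentiable, we can pick $\eta \in (0,1)$ such that $\alpha \pm \eta \in \cA$ and
	\[
		e_j(\alpha \pm \eta) \pm \eta\varsigma_j \leq e_j(\alpha) + \delta,
		\qquad \delta := \tfrac 14 \eta\rho.
	\]
	On the event $\{|S_t - t\varsigma_j| > \rho t\}$, we have $1 \leq \sum_\pm \Exp{\mp\eta(S_t - t\varsigma_j) - 4\delta t}$. So~\eqref{eq:Z-up} gives, for small~$\epsilon$,
	\[
		\ee_x\big[\Exp{-\alpha S_t};\, \tau_j > t,\ |S_t - t\varsigma_j| > \rho t\big]
		\leq \sum_\pm \Exp{\pm\eta\varsigma_j t - 4\delta t} Z_{j,t}(x,\alpha\pm\eta)
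		\leq 2C\Exp{t(e_j(\alpha) - 2\delta)}.
	\]
	For large~$t$, this is at most half of the lower bound~\eqref{eq:Z-low}. On the complementary event, $\Exp{-\alpha S_t} \leq \Exp{-t\alpha\varsigma_j + t|\alpha|\rho}$. Hence, for large~$t$ and all $x \in O_j'$,
	\[
		\pp_x\big\{\tau_j > t,\ |S_t - t\varsigma_j| \leq \rho t\big\} \geq (2C)^{-1}\Exp{t(\alpha\varsigma_j + e_j(\alpha) - |\alpha|\rho - \delta)}.
	\]
	Starting from $x \in \cK$, use the first unit of time to reach~$O_j'$ as in Lemma~\ref{lem:transit}, and apply the last bound to the remaining time~$t-1$. The first unit contributes a bounded amount to~$S_t$, which is absorbed in passing from~$\rho$ to~$2\rho$. Since $\delta \leq \rho$, the Markov property gives the claim.
\end{proof}

\subsection{The boundary terms}

\begin{proposition}\label{prop:schur}
	Let $\alpha \in \cA$ and $\delta > 0$. For all small enough~$\epsilon$ and every~$p$ with $(\alpha,1/p)$ admissible, there exists $C$ such that
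	\[
		\ee_\mu\big[f(X_0)\,\Exp{-\alpha S_t}\,h(X_t)\big] \leq C\Exp{t(e(\alpha) + \delta)}\|f\|_{\mathrm{L}^{p'}(\mu)}\|h\|_{\mathrm{L}^p(\mu)}
	\]
	for all $t \geq 0$ and all measurable $f,h \geq 0$.
\end{proposition}

\begin{proof}
	Let $u$ and~$v$ be given by Proposition~\ref{prop:barriers}.iii for the admissible pairs $(\alpha,1/p)$ and $(1-\alpha,1/p')$ respectively. Set $a := e(\alpha) + \delta = e(1-\alpha) + \delta$. By H\"older's inequality with the weight $v(X_0)\Exp{-\alpha S_t}u(X_t)$, the left-hand side is at most
	\[
		\ee_\mu\big[(f^{p'}v^{1-p'})(X_0)\,\Exp{-\alpha S_t}\,u(X_t)\big]^{1/p'}\;
		\ee_\mu\big[v(X_0)\,\Exp{-\alpha S_t}\,(h^pu^{1-p})(X_t)\big]^{1/p}.
	\]
	By Lemma~\ref{lem:comp}, the first expectation is at most $\Exp{at}\int f^{p'}v^{1-p'}u \dd\mu$. By Lemma~\ref{lem:rev} and then Lemma~\ref{lem:comp}, the second is at most $\Exp{at}\int h^pu^{1-p}v \dd\mu$. The functions $u$ and~$v$ are comparable to $\Exp{V/(p\epsilon)}$ and $\Exp{V/(p'\epsilon)}$, so both $v^{1-p'}u$ and $u^{1-p}v$ are bounded.
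\end{proof}

Under~(IPu), we may take $f = \frac{\mathrm{d}\lambda}{\mathrm{d}\mu}g^{-\alpha}$ and $h = g^\alpha$. This yields
\begin{equation}\label{eq:mgf}
	\limsup_{\epsilon\to 0}\limsup_{t\to\infty}\frac 1t \log \ee_\lambda[\Exp{-\alpha\cS_t}] \leq e(\alpha)
	\qquad\text{for all } \alpha \in \cl I^0.
\end{equation}

\section{The vanishing-noise limit}\label{sec:small-e}

With $\partial$ denoting the subdifferential, we will prove the \textsc{ldp} on the compact interval
\[
	\widehat\Sigma := \{\varsigma \in \rr : -\varsigma \in \partial e(\alpha) \text{ for some } \alpha \in \cl I^0\}.
\]
For $\varsigma$ and $\alpha$ related in this way, $-e_*(\varsigma) = \alpha\varsigma + e(\alpha)$.

The theorem of~\cite{R24} is stated on an interval defined through the problem at positive noise. Let
\[
	e^\epsilon(\alpha) := \limsup_{t\to\infty}\frac 1t\log\|P_t^\alpha\|_{\mathrm{L}^2(\mu) \to \mathrm{L}^2(\mu)},
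	\qquad
	(P_t^\alpha h)(x) := \ee_x[\Exp{-\alpha S_t}h(X_t)],
\]
and let $\Sigma^0$ be the set of~$\varsigma$ such that, for all small enough~$\epsilon$, we have $-\varsigma \in \partial e^\epsilon(\alpha)$ for some $\alpha \in I^0$.

\begin{remark}
	In~\textnormal{\cite{R24}}, $e^\epsilon(\alpha)$ is introduced as the spectral bound of the generator~$\Lambda^\alpha$ of this semigroup, and $\Sigma^0$ is written with derivatives. These are the same objects. Indeed, the spectral bound equals the growth rate for every strongly continuous positive semigroup on~$\mathrm{L}^2$~\textnormal{\cite{W95}}, and a subdifferential reduces to the derivative when the latter exists. This remark only serves to compare the two statements, and no proof below uses it.
\end{remark}

\begin{lemma}\label{lem:sigma}
	As $\epsilon \to 0$, $e^\epsilon$ converges to~$e$ locally uniformly on~$\cA$. Moreover, $\Sigma^0 \subseteq \widehat\Sigma$.
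\end{lemma}

\begin{proof}
	Pointwise convergence follows from Proposition~\ref{prop:schur} with $p = 2$, and from~\eqref{eq:Z-low} together with $\|P_t^\alpha\| \geq \int Z_{j,t}(x,\alpha)\,\mu(\mathrm{d} x)$. Each $e^\epsilon$ is convex by H\"older's inequality, so the convergence is locally uniform. If $\varsigma \in \Sigma^0$, then for small~$\epsilon$ the function $\alpha\varsigma + e^\epsilon(\alpha)$ has a minimiser in~$I^0$. Any limit point of these minimisers lies in $\cl I^0$ and minimises $\alpha\varsigma + e(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:main}
	Assume \textnormal{(L0)}, \textnormal{(RB)}, \textnormal{(ND)} and \textnormal{(IPu)}.
	\begin{enumerate}
		\item[i.] Let $E$ be a Borel set with $\cl E \subseteq \widehat\Sigma$, which is in particular the case if $\cl E \subset \interior\Sigma^0$. Then,
		\begin{align*}
			-\inf_{\interior E} e_*
			&\leq \liminf_{\epsilon\to 0}\liminf_{t\to\infty}\frac 1t\log\pp_\lambda\{t^{-1}\cS_t \in E\} \\
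			&\leq \limsup_{\epsilon\to 0}\limsup_{t\to\infty}\frac 1t\log\pp_\lambda\{t^{-1}\cS_t \in E\}
			\leq -\inf_{\cl E} e_*.
		\end{align*}
		\item[ii.] The function $e_* : \rr \to [0,\infty)$ is convex and continuous, and it obeys the Gallavotti--Cohen symmetry $e_*(\varsigma) - e_*(-\varsigma) = -\varsigma$.
		\item[iii.] The function $e_*$ vanishes on $[\mm_-,\mm_+]$. If $\mm_- \neq \mm_+$, then this interval is contained in $\interior\Sigma^0$.
	\end{enumerate}
\end{theorem}

The outer limits are printed as plain limits in~\cite{R24}. They exist whenever the two extreme terms agree, for instance if $E$ is a nondegenerate interval. For a general Borel set, they have to be read as above; see Appendix~\ref{app:lim}.

\begin{proof}
\leavevmode
\begin{description}
	\item[Step 1: The upper bound.] Let $\rho > 0$. Cover the compact set $\cl E$ with finitely many intervals $(\varsigma - \rho,\varsigma + \rho)$ centred at points $\varsigma \in \cl E$. For each centre, pick $\alpha \in \cl I^0$ with $-\varsigma \in \partial e(\alpha)$. By Markov's inequality,
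	\[
		\pp_\lambda\{|t^{-1}\cS_t - \varsigma| < \rho\} \leq \Exp{t(\alpha\varsigma + |\alpha|\rho)}\,\ee_\lambda[\Exp{-\alpha\cS_t}].
	\]
	By~\eqref{eq:mgf}, the exponential rate of the right-hand side, in the double limit, is at most $-e_*(\varsigma) + |\alpha|\rho$. Take a union bound and let $\rho \to 0$, recalling that $I^0$ is bounded.

	\item[Step 2: The lower bound.] Let $\varsigma \in \interior E$ and pick $\alpha \in \cA$ with $-\varsigma \in \partial e(\alpha)$. Since $e$ is the maximum of finitely many differentiable convex functions, $\partial e(\alpha)$ is the convex hull of the slopes of those which attain the maximum at~$\alpha$. So there are indices $j$ and~$k$, possibly equal, and $\beta \in (0,1)$ such that
	\[
		e_j(\alpha) = e_k(\alpha) = e(\alpha)
		\qquad\text{and}\qquad
		\varsigma = \beta\varsigma_j + (1-\beta)\varsigma_k,
	\]
	where $\varsigma_j := -De_j(\alpha)$ and $\varsigma_k := -De_k(\alpha)$. Take $\rho > 0$ with $[\varsigma - 3\rho,\varsigma + 3\rho] \subseteq E$. Given a small~$\epsilon$, take a compact set $\cK \supset O_j \cup O_k$ with $\lambda(\cK) > 0$. Consider the paths for which $X_0 \in \cK$, $X_{\beta t} \in O_j$, $X_t \in O_k$,
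	\[
		|S_{\beta t} - \beta t\varsigma_j| \leq 2\rho\beta t
		\qquad\text{and}\qquad
		|S_t - S_{\beta t} - (1-\beta)t\varsigma_k| \leq 2\rho(1-\beta)t.
	\]
	Since $\log g$ is bounded on~$\cK$, they satisfy $t^{-1}\cS_t \in E$ once $t$ is large. The Markov property at time~$\beta t$ and two applications of Proposition~\ref{prop:well} give
	\begin{align*}
		\liminf_{t\to\infty}\frac 1t\log\pp_\lambda\{t^{-1}\cS_t \in E\}
		&\geq \beta\big(\alpha\varsigma_j + e_j(\alpha)\big) + (1-\beta)\big(\alpha\varsigma_k + e_k(\alpha)\big) - (1+|\alpha|)\rho \\
		&= -e_*(\varsigma) - (1+|\alpha|)\rho.
	\end{align*}
	Let $\epsilon \to 0$, then $\rho \to 0$, and optimise over~$\varsigma$. This proves Part~i.

	\item[Step 3: Part ii.] The convex function~$e$ is bounded below on the bounded interval~$\cA$. Hence the convex function~$e_*$ is finite on~$\rr$, and therefore continuous. It is nonnegative because $e(0) = 0$. The substitution $\alpha \mapsto 1-\alpha$ in its definition gives $e_*(-\varsigma) = \varsigma + e_*(\varsigma)$.

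	\item[Step 4: Part iii.] Let $x_j$ be a local minimum. The function~$e_j$ is convex and vanishes at~$0$ and~$1$. So $\mm_j \geq 0$ and $e(\alpha) \geq e_j(\alpha) \geq -\alpha\mm_j$, which gives $e_*(\mm_j) = 0$. By convexity, $e_*$ vanishes on $[\mm_-,\mm_+]$.

	Now suppose that $\mm_- < \mm_+ = \mm_j$, so that $\mm_j > 0$. Then $e_j$ is not affine and, being analytic, it is strictly convex. Pick $\alpha_1 < 0$ and $\alpha_2 > 1$ in~$I^0$. For $\varsigma \in [0,\mm_j]$,
	\[
		\alpha_1\varsigma + e(\alpha_1) \geq \alpha_1\mm_j + e_j(\alpha_1) > 0
		\qquad\text{and}\qquad
		\alpha_2\varsigma + e(\alpha_2) \geq e_j(\alpha_2) > 0.
	\]
	The left-hand sides remain positive for~$\varsigma$ in a neighbourhood of $[0,\mm_j]$, while $e(0) = 0$. For such~$\varsigma$ and small~$\epsilon$, Lemma~\ref{lem:sigma} shows that $\alpha\varsigma + e^\epsilon(\alpha)$ attains its minimum in $(\alpha_1,\alpha_2)$. That is, $\varsigma \in \Sigma^0$. \qedhere
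\end{description}
\end{proof}

\section{The barriers of Proposition~\ref{prop:barriers}}\label{sec:barriers}

Fix $\alpha \in \cA$ and drop it from the notation. It suffices to treat $\delta \in (0,1)$, and to prove the proposition with $C_0\delta$ in place of~$\delta$, where $C_0 := 1 + \max_j \tr Y_j$. Set
\[
	\Omega := \Omega_{\alpha,1/2},
	\qquad
	\omega := \tfrac 12\Delta V - \alpha\dv b,
	\qquad
	q_j(x) := \tfrac 12\ip{x - x_j,Y_j(x - x_j)},
\]
so that $e_j = \omega(x_j) - \tr Y_j$. The Riccati equation says precisely that
\[
	d_j := |\nabla q_j|^2 - (1-2\alpha)\ip{b,\nabla q_j} - \Omega = o(|x - x_j|^2)
	\qquad\text{as } x \to x_j.
\]
Near~$x_j$, both $\Omega$ and $|\nabla q_j|^2$ dominate a positive multiple of $|x - x_j|^2$. We can thus fix $r > 0$, independent of~$\epsilon$, such that each ellipsoid $\{q_j \leq r\}$ lies in~$O_j$ and, on this ellipsoid,
\begin{equation}\label{eq:small}
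	|d_j| \leq \tfrac\delta4\min\{\Omega,|\nabla q_j|^2\}
	\qquad\text{and}\qquad
	\omega \geq \omega(x_j) - \delta.
\end{equation}

Consider a function of the form $u = \exp(\epsilon^{-1}(\frac 12 V - f(q_j)))$, and write $s := f'(q_j)$. In~\eqref{eq:log}, we have $\xi = \frac 12\nabla V - \alpha b - s\nabla q_j$, and so $\ip{\xi,\xi+c} = s^2|\nabla q_j|^2 - s(1-2\alpha)\ip{b,\nabla q_j} - \Omega$. By the definition of~$d_j$,
\begin{equation}\label{eq:key}
	\frac{\Lambda u}{u} = \frac 1\epsilon\Big[(s-1)\big(s|\nabla q_j|^2 + \Omega\big) + sd_j\Big] + \omega - s\tr Y_j - f''(q_j)|\nabla q_j|^2.
\end{equation}
The bracket has the sign of~$s-1$ as soon as $|s-1| \geq \delta$ and $s \geq 0$. Slopes below~$1$ will give supersolutions, and slopes above~$1$ subsolutions.

\begin{description}
	\item[Supersolution (Part i).] Choose a smooth function~$f$, independent of~$\epsilon$, with $0 \leq f' \leq f'(0) = 1-\delta$ and with $f = 0$ on $[r,\infty)$. Set
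	\[
		U := \sum_{j=1}^m f(q_j),
		\qquad
		u_0 := \exp\big(\epsilon^{-1}(\tfrac 12 V - U)\big).
	\]
	On $\{q_j \leq r\}$, the bracket in~\eqref{eq:key} is at most $-\delta\Omega + |d_j| \leq -\frac\delta2\Omega$. Outside the ellipsoids, $U = 0$ and the bracket is~$-\Omega$. Therefore,
	\[
		\frac{\Lambda u_0}{u_0} \leq -\frac{\delta}{2\epsilon}\Omega + \omega - \Delta U
		\qquad\text{on } \rr^N.
	\]
	The continuous function $\omega - \Delta U$ does not depend on~$\epsilon$ and equals $e_j + \delta\tr Y_j$ at~$x_j$. So it is at most $e_j + C_0\delta$ on a neighbourhood of~$x_j$ contained in~$O_j$. Outside these neighbourhoods, \eqref{eq:growth} shows that $\Omega$ is bounded away from~$0$ and that $|\omega - \Delta U|/\Omega$ is bounded. There, the right-hand side tends uniformly to~$-\infty$ as $\epsilon \to 0$. Hence, for small~$\epsilon$,
	\begin{equation}\label{eq:super}
		\Lambda u_0 \leq (e_j + C_0\delta)u_0 \ \text{ on } O_j,
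		\qquad
		\Lambda u_0 \leq (e + C_0\delta)u_0 \ \text{ on } \rr^N.
	\end{equation}

	\item[Subsolution (Part ii).] Take $f(z) := -(1+\delta)r\log(1 - z/r)$, that is,
	\[
		u := \Exp{V/(2\epsilon)}\,(1 - q_j/r)_+^{(1+\delta)r/\epsilon}.
	\]
	Once the power exceeds~$2$, this function is of class~$C^2$, and $\Lambda u = u = 0$ on $\{q_j \geq r\}$. On $\{q_j < r\}$, we have $s = (1+\delta)/(1 - q_j/r)$, and thus
	\[
		s - 1 \geq \tfrac\delta2 s,
		\qquad
		s = 1 + \delta + sq_j/r,
		\qquad
		f''(q_j) \leq s^2/r.
	\]
	By~\eqref{eq:small}, the bracket in~\eqref{eq:key} is at least $\frac\delta4 s^2|\nabla q_j|^2$. Since $s \geq 1$ and $q_j$ is at most a constant times~$|\nabla q_j|^2$, there is~$C_1$, independent of~$\epsilon$, such that
	\[
		\frac{\Lambda u}{u} \geq \Big(\frac{\delta}{4\epsilon} - C_1\Big)s^2|\nabla q_j|^2 + \omega - (1+\delta)\tr Y_j.
	\]
	For $\epsilon \leq \delta/(4C_1)$, this is at least $e_j - C_0\delta$ by~\eqref{eq:small}.

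	\item[Behaviour at infinity (Part iii).] Fix any~$\epsilon$ for which~\eqref{eq:super} holds, and any~$\theta$ with $(\alpha,\theta)$ admissible. By concavity, there is $\kappa > 0$ such that $\Omega_{\alpha,\vartheta} \geq \kappa|\nabla V|^2$ for all~$\vartheta$ between $\frac 12$ and~$\theta$. Given a level~$L$, choose a smooth function~$G$ such that $G(z) = z/2$ for $z \leq L$, $G'$ is monotone and eventually equal to~$\theta$, and $|G''| \leq \kappa/(2\epsilon)$. Set
	\[
		u := \exp\big(\epsilon^{-1}(G(V) - U)\big).
	\]
	Then $\log u - \theta V/\epsilon$ is bounded. On $\{V \leq L\}$, we have $\Lambda u/u = \Lambda u_0/u_0 \leq e + C_0\delta$. If $L$ is large, then $U$ vanishes on $\{V > L\}$, and there~\eqref{eq:log} gives
	\[
		\frac{\Lambda u}{u} = -\frac 1\epsilon\Omega_{\alpha,G'(V)} + G''(V)|\nabla V|^2 + G'(V)\Delta V - \alpha\dv b
		\leq -\frac{\kappa}{2\epsilon}|\nabla V|^2 + |\Delta V| + |\alpha\dv b|.
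	\]
	The right-hand side does not depend on~$L$, and it tends to~$-\infty$ at infinity by~\eqref{eq:growth}. It is therefore below~$e$ on $\{V > L\}$ if $L$ is large enough. \qed
\end{description}

\appendix

\section{On the outer limits}\label{app:lim}

The following example satisfies all the assumptions of~\cite{R24}. It shows that the lower limit in~$\epsilon$ in Theorem~\ref{thm:main}.i cannot be replaced with a limit for every Borel set. It is not used elsewhere.

On~$\rr^2$, let $V(y,z) := (y^2-1)^2 + z^2$, with minima $x_1 = (1,0)$ and $x_2 = (-1,0)$. Let $b := \zeta R\nabla V$, where $R$ is the rotation by a right angle and $\zeta$ is a smooth, compactly supported cutoff, equal to~$1$ near~$x_1$ and to~$0$ on~$O_2$. Take $\lambda = \mu$ and $g(y,z) = \exp(\eta\arctan y)$, with $\eta \in \rr$ depending on~$\epsilon$. Then (IPu) holds with $p = 2$. We have $e_2 \equiv 0$ and $e_1(\frac 12) = (\frac 12 - \frac 1{\sqrt 2})\tr H_1 < 0$. So $\mm_2 = 0 < \mm_1$, and $E = \{0\}$ lies in $\interior\Sigma^0$ by Theorem~\ref{thm:main}.iii.

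If $\eta = 0$, then $\cS_t = 0$ on $\{\tau_2 > t\}$. By~\eqref{eq:Z-low}, $\liminf_t t^{-1}\log\pp_\mu\{\cS_t = 0\}$ then tends to~$0$ as $\epsilon \to 0$. On the other hand, for fixed~$\epsilon$ and $t > 0$, the events $\{\cS_t = 0\}$ corresponding to distinct values of~$\eta$ are disjoint up to null sets, because the first coordinates of $X_0$ and~$X_t$ almost surely differ. So, for all but countably many~$\eta$, these events are null at every positive integer time, and the lower limit in~$t$ equals~$-\infty$. Making the first choice for rational~$\epsilon$ and the second for irrational~$\epsilon$ leaves no limit as $\epsilon \to 0$.

\end{document}
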